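# A snapshot proof that execution spaces of PV-programs realize every finite homotopy type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ziemiański proved that every connected finite simplicial complex is homotopy equivalent to a component of the execution space of an elementary valid PV-program. We give a short proof from the definitions. One process acquires every resource and then releases them all. Recording the positions of the other processes while it holds everything is a homotopy equivalence, as three straight-line homotopies show. No nerve lemma, homotopy colimit or combinatorial model of path spaces is used. As a by-product, resources of capacity at most three suffice.

## 1. Introduction

### The known result

PV-programs model concurrent processes that share resources through Dijkstra's semaphores [D]. The executions of a program $Q$ form a topological space $E(Q)$, defined in Section 2. The following is the main theorem of [Z1] (Theorem 5.9), in the sharper form given by its proof.

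**Theorem 1 (Ziemiański).** *Let $n\ge1$, and let $L$ be a subcomplex of the simplex $\Delta^n$ with vertices $0,\dots,n$. There is an elementary valid PV-program $Q$, with $n+1$ processes and all capacities equal to $n$, such that*
$$E(Q)\simeq |L|\sqcup S^{n-1}.$$

Every finite simplicial complex is such a subcomplex. So any space homotopy equivalent to a finite complex is homotopy equivalent to a union of components of some $E(Q)$, and to a single component if it is connected.

The proof in [Z1] has three parts.

1. It computes the directed path space of a cubical complex in which $L$ occurs as a past link. This uses the homotopy colimit decomposition of Raussen and Ziemiański [RZ], their computation for the boundary of a cube, and two applications of the nerve lemma.
2. It realizes that complex as the state space of a program with compound operations.
3. It proves further equivalences of path spaces, to move the endpoints and to pass to elementary operations.

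I know of no simpler proof in the literature. Later work quotes the theorem and develops the method of links [B+, R2]. Other general models of directed path spaces are available [R1, Z2], but they are substantial theorems themselves.

### What is new

We use a different program, which turns the problem about path spaces into one about subsets of $\mathbb R^n$.

Let $D=\prod_{i=1}^n[a_i,b_i]$, with integers $a_i<b_i$. A *hole* in $D$ is a set
$$B=\{x\in D:\ k_i<x_i<l_i\text{ for all }i\in J\},$$
where $\emptyset\ne J\subseteq\{1,\dots,n\}$ and $a_i\le k_i<l_i\le b_i$ are integers. Its *arity* is $|J|$.

**Theorem 2.** *Let $B_1,\dots,B_m$ be holes in $D$, with $m\ge1$. There is an elementary valid PV-program $Q$, with $n+1$ processes and $m$ resources whose capacities are the arities of the holes, such that*
$$E(Q)\simeq D\setminus(B_1\cup\dots\cup B_m).$$

Section 3 proves Theorem 2. Section 4 deduces Theorem 1 by listing the holes. These two sections are the whole proof, and they use no outside results. The program is elementary from the start, and all maps and homotopies are explicit.

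The program also uses fewer resources. If $L$ has $\nu$ minimal non-faces, we use $2n+\nu$, against $n(n+1)+\nu$ in [Z1, §6]. For the six-vertex projective plane this is 20 instead of 40. Section 5, which is not needed for Theorem 1, shows that capacities at most 3 suffice if more processes and other extra components are allowed.

**Credit.** Using one resource for each forbidden box is standard; see [Z1, Proposition 4.4]. Resources indexed by non-faces appear in [Z1, §6]. The collapsing map in Step 1 below is similar to the one in [Z1, Proposition 3.4]. Our state space imitates the globe of Gaucher and Goubault [GG], a directed suspension whose executions correspond to the points of the suspended space. To my knowledge, the observer construction, Theorem 2 and Corollary 3 are new.

## 2. Definitions

These are the definitions of [Z1, §2], specialized to elementary valid programs.

There is a finite set of *resources*, each with a positive integer *capacity*. An *elementary valid process* is a finite sequence of operations $\mathsf Pr$ (acquire $r$) and $\mathsf Vr$ (release $r$). For each resource it uses, the operations on that resource alternate, starting with $\mathsf P$ and ending with $\mathsf V$. An *elementary valid program* $Q$ is a finite family of such processes.

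Place the operations of each process at strictly increasing positions on its own copy of $\mathbb R$. The process *holds* $r$ on the open interval between each $\mathsf Pr$ and the next $\mathsf Vr$. A *state* is a choice of one position for each process. It is *allowed* if no resource is held by more processes than its capacity.

Fix an initial state strictly before all operations and a final state strictly after them. An *execution* is a continuous path, parametrized by $[0,1]$, that runs from the initial to the final state through allowed states and has nondecreasing coordinates. The *execution space* $E(Q)$ is the set of executions with the compact-open (that is, uniform) topology.

Different choices of positions and endpoints are related by increasing homeomorphisms of the axes, so they give homeomorphic execution spaces.

## 3. Proof of Theorem 2

Let $J_r$, $k_{ri}$, $l_{ri}$ be the data of $B_r$, and put $K=D\setminus\bigcup_rB_r$.

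### Step 1. Separate the endpoints

An elementary process performs one operation at a time, so we first shrink the holes by different amounts. Put $\varepsilon_r=r/(3m)$ and
$$B'_r=\{x\in D:\ k_{ri}+\varepsilon_r<x_i<l_{ri}-\varepsilon_r\text{ for all }i\in J_r\},\qquad W=D\setminus\bigcup_rB'_r .$$
On each axis the new intervals are nonempty, and their endpoints are distinct and lie in $(a_i,b_i)$.

We claim that the inclusion $K\subseteq W$ is a homotopy equivalence. Let $\varphi:\mathbb R\to\mathbb R$ be the continuous function that equals $k$ on $[k-\frac13,k+\frac13]$ for each integer $k$ and is affine in between. Let $\Phi:D\to D$ apply $\varphi$ to each coordinate.

For each $r$, a point $x\in W$ satisfies an inequality $x_i\le k_{ri}+\varepsilon_r$ or $x_i\ge l_{ri}-\varepsilon_r$ with $i\in J_r$. Then $\Phi(x)$ satisfies the same inequality with $\varepsilon_r$ replaced by $0$. So $\Phi(x)\in K$, and the segment from $x$ to $\Phi(x)$ lies in $W$. If $x\in K$, the same argument with $\varepsilon_r=0$ shows that the segment lies in $K$. Hence $\Phi$ is a homotopy inverse to the inclusion.

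### Step 2. The program

The resources are $1,\dots,m$, and $r$ has capacity $|J_r|$. There are $n$ workers and one observer. Put $N=m+1$.

* *Worker $i$* runs from $a_i$ to $b_i$. For each $r$ with $i\in J_r$, it performs $\mathsf Pr$ at $k_{ri}+\varepsilon_r$ and $\mathsf Vr$ at $l_{ri}-\varepsilon_r$.
* The *observer* runs from $-N$ to $N$. For each $r$, it performs $\mathsf Pr$ at $-r$ and $\mathsf Vr$ at $r$.

This program $Q$ is elementary valid. Write a state as $(c,x)\in[-N,N]\times D$, where $c$ is the position of the observer. Resource $r$ has $|J_r|+1$ users, so its capacity is exceeded exactly when all of them hold it. Thus
$$(c,x)\text{ is not allowed}\iff |c|<r\text{ and }x\in B'_r\text{ for some }r.$$
We need only three immediate consequences.

* **(a)** If $x\in W$ or $|c|=N$, then $(c,x)$ is allowed.
* **(b)** If $(c,x)$ is allowed and $|c|<1$, then $x\in W$.
* **(c)** If $(c,x)$ is allowed and $|c'|\ge|c|$, then $(c',x)$ is allowed.

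It remains to show that $E(Q)\simeq W$.

### Step 3. The snapshot map and its section

Write an execution as $\gamma=(\alpha,\beta)$, where $\alpha$ is the path of the observer and $\beta$ is the path of the workers in $D$. The function $t\mapsto\alpha(t)+t$ increases strictly from $-N$ to $N+1$. So there is a unique $\tau=\tau(\gamma)\in[0,1]$ with
$$\alpha(\tau)+\tau=\tfrac12 .$$
It depends continuously on $\gamma$. Indeed, if a second execution has $\tilde\tau\ge\tau$, then
$$\tilde\tau-\tau=\alpha(\tau)-\tilde\alpha(\tilde\tau)\le\alpha(\tau)-\tilde\alpha(\tau)\le\|\alpha-\tilde\alpha\|_\infty .$$
Since $|\alpha(\tau)|\le\frac12$, property (b) gives a continuous *snapshot map*
$$f:E(Q)\to W,\qquad f(\gamma)=\beta(\tau).$$

Let $\langle p_0,p_1,p_2,p_3\rangle$ denote the path that takes the value $p_j$ at time $j/3$ and is affine on each third of $[0,1]$. Put $a=(a_i)$ and $b=(b_i)$. For $w\in W$ define
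$$g(w)=(\alpha_*,\beta_w),\qquad \alpha_*=\langle -N,-N,N,N\rangle,\qquad \beta_w=\langle a,w,w,b\rangle .$$
In words, the workers advance to $w$, wait while the observer runs, and then finish. By (a) this is an execution, so we have a continuous map $g:W\to E(Q)$. Since $\alpha_*(\frac12)=0$, we have $\tau(g(w))=\frac12$, and therefore $fg=\mathrm{id}_W$.

### Step 4. The homotopy from the identity to $gf$

Given $\gamma=(\alpha,\beta)$, put $w=f(\gamma)$ and $\rho=\langle0,\tau,\tau,1\rangle$. Perform the following deformations in turn, each for $0\le s\le1$:
$$
\begin{aligned}
H^1_s&=\gamma\circ\big((1-s)\,\mathrm{id}+s\rho\big) &&\text{(insert a pause at the snapshot)},\\
H^2_s&=\big((1-s)\,\alpha\circ\rho+s\alpha_*,\ \ \beta\circ\rho\big) &&\text{(move the observer's run into the pause)},\\
H^3_s&=\big(\alpha_*,\ \ (1-s)\,\beta\circ\rho+s\beta_w\big) &&\text{(straighten the workers' path)}.
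\end{aligned}
$$
Together they lead from $\gamma$ to $g(w)$. All these paths have nondecreasing coordinates and the correct endpoints. Their values at time $t$ are jointly continuous in $(\gamma,s,t)$. It remains to check that they visit only allowed states.

This is clear for $H^1$, which only reparametrizes $\gamma$.

On the middle third of $[0,1]$, both $H^2$ and $H^3$ keep the workers at $w\in W$, so (a) applies. On the outer thirds, $H^3$ keeps the observer at $\pm N$, so (a) applies again.

Now consider $H^2$ at a time $t\le\frac13$. The state $(c,x)=\gamma(\rho(t))$ is allowed, and $c\le\alpha(\tau)<1$. The deformation fixes $x$ and moves $c$ down to $-N$. If $c>-1$, then $x\in W$ by (b), and (a) applies. If $c\le-1$, then $|c|$ does not decrease, and (c) applies. The case $t\ge\frac23$ is symmetric, with $c\ge\alpha(\tau)>-1$ moving up to $N$.

Thus $gf\simeq\mathrm{id}$, and $E(Q)\simeq W\simeq K$. ∎

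## 4. Proof of Theorem 1

Take $D=[-1,2]^n$, with interior $O=(-1,2)^n$. Put
$$U_0=(-1,1)^n,\qquad U_i=\{x\in O:\ x_i>0\}\quad(1\le i\le n).$$
Use the following holes:

* $\{x\in O: x_i<0\}$ and $\{x\in O: x_i>1\}$, for $1\le i\le n$;
* $U_A=\bigcap_{i\in A}U_i$, for each minimal non-face $A\subseteq\{0,\dots,n\}$ of $L$.

Each is a nonempty open box in $O$ with integer corners, hence a hole of arity $n$. Removing the first family from $D$ leaves $[0,1]^n\sqcup\partial D$. Removing the second family as well leaves
$$K_L\sqcup\partial D,\qquad\text{where } K_L=[0,1]^n\setminus\bigcup_AU_A .$$

Define $h:[0,1]^n\to\Delta^n$ by rescaling the nonzero vector $(1-\max_jx_j,\ x_1,\dots,x_n)$ to have coordinate sum $1$. This is a homeomorphism: its inverse sends $(y_0,\dots,y_n)$ to the point with coordinates
$$x_i=\frac{y_i}{y_0+\max_{j\ge1}y_j}.$$
For each $i\in\{0,\dots,n\}$, we have $h(x)_i>0$ exactly when $x\in U_i$. So $x\in K_L$ exactly when the support of $h(x)$ contains no minimal non-face, that is, when $h(x)\in|L|$.

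Hence $K_L\cong|L|$. Since $\partial D\cong S^{n-1}$, Theorem 2 gives the required program. ∎

## 5. A by-product: capacity three suffices

**Corollary 3.** *For every finite simplicial complex $L$ there is an elementary valid program $Q$, with all capacities at most $3$, such that $|L|$ is homotopy equivalent to a union of components of $E(Q)$.*

The proof combines Theorem 2 with the classical clause splitting that reduces SAT to 3-SAT [K]. That this splitting preserves the homotopy type of a cubical solution set is also noted in [S]; we include the argument.

*Proof.* Call the conditions $x_i=0$ and $x_i=1$ *literals*, and call a nonempty disjunction of literals a *clause*. On $[0,1]^n$ the condition $x\notin U_A$ is a clause. So $K_L$ is the solution set of finitely many clauses.

Suppose some clause has $q\ge4$ literals. Write it as $C\vee C'$, where $C$ has two literals. Among the points satisfying all the other clauses, let $Y$ be those satisfying $C$, and $Y'$ those satisfying $C'$. These are subcomplexes of the cube, and the solution set is $Y\cup Y'$.

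Add a coordinate $z\in[0,1]$. Replace the clause by $C\vee(z=1)$ and $C'\vee(z=0)$, which have $3$ and $q-1$ literals. The new solution set is
$$M=(Y\times\{0\})\ \cup\ \big((Y\cap Y')\times[0,1]\big)\ \cup\ (Y'\times\{1\}).$$
For any CW pair $(X,X_0)$, the product $X\times[0,1]$ deformation retracts onto $(X\times\{1\})\cup(X_0\times[0,1])$ [H, Proposition 0.16]. Applied to $(Y',Y\cap Y')$, this shows that $(Y\times\{0\})\cup(Y'\times[0,1])$ deformation retracts onto $M$. The same space also deformation retracts onto $(Y\cup Y')\times\{0\}$. Hence $M\simeq Y\cup Y'$.

After finitely many splittings we obtain a set $K\subseteq[0,1]^p$ with $K\simeq|L|$, defined by clauses with at most three literals. In $D=[-1,2]^p$, take these holes:

* $\{-1<x_i<0\}$ and $\{1<x_i<2\}$, for $1\le i\le p$;
* for each clause, the hole that imposes $0<x_i<2$ for each of its literals $x_i=0$, and $-1<x_i<1$ for each of its literals $x_i=1$.

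All arities are at most $3$. The complement of these holes is the disjoint union of $K$ and a closed subset of $\partial D$. Apply Theorem 2. ∎

In [Z1, §7], a *$PV(k)$-space* is a space homotopy equivalent to a component of the execution space of a valid program with capacities at most $k$. As recalled there, Raussen's work shows that every such space has the homotopy type of a finite complex. By Corollary 3, the classes of $PV(k)$-spaces therefore coincide for all $k\ge3$.

This answers Questions 1 and 4 of [Z1, §7] for every $n\ge4$: each $PV(n)$-space is a $PV(n-1)$-space, and $S^{n-1}$ is a $PV(3)$-space. We make no claim about capacity two.
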